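\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\Oe}{\Omega_\ep}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\begin{frontmatter}
\title{The exact range of validity of the effective model for dilute ferronematics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ferromagnetic particles suspended in a nematic liquid crystal act on their host through surface anchoring. Calderer, DeSimone, Golovaty and Panchenko derived an effective energy for particles of size $\ep^\alpha$ and spacing $\ep$, with anchoring coefficient $g\ep^{3-2\alpha}$, assuming $1<\alpha<2$. We give a necessary and sufficient condition for the $L^2$ convergence of minimizers that covers every $\alpha>1$ and every real $g$. We also find the optimal condition under which the stray field is negligible.

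We then describe regimes of negative $g$ in which convergence fails. For $\alpha>3$ each particle acquires a boundary layer, and minimizers converge to a state of the pure nematic in $L^p$ for $p<2$, with an explicit defect in $L^2$. For $\alpha=3$ and nearly spherical particles, minimizers grow like $\ep^{-3/4}$ at a Steklov threshold and like $\ep^{-1}|\log\ep|^{-1/6}$ just beyond it. They are bounded again when the anchoring is strong. For balls, the effective energy in this last regime does not penalize small splay.
\end{abstract}
\end{frontmatter}

\section{Introduction}

A pure nematic reacts only weakly to a magnetic field. Brochard and de~Gennes \cite{BdG} suggested amplifying the reaction with small ferromagnetic grains, which pass their orientation to the host by anchoring. Burylov and Raikher \cite{BR} proposed a macroscopic energy for such a suspension, and Calderer, DeSimone, Golovaty and Panchenko \cite{CDGP} derived one by homogenization.

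The model of \cite{CDGP} has about $\ep^{-3}$ spheroids of size $\ep^\alpha$, a vector order parameter $u$, and the anchoring energy $g\ep^{3-2\alpha}\int(u\cdot\nu)^2$. Positive $g$ favors tangential alignment and negative $g$ favors normal alignment. Theorem~1 of \cite{CDGP} states that, for $1<\alpha<2$ and sufficiently weak magnetization, minimizers converge in $L^2$ to a minimizer of a Ginzburg--Landau energy with an additional quadratic potential.

Several related limits are known. For a Ginzburg--Landau model with spherical inclusions, Berlyand and Khruslov \cite{BK} found the scalings at which the effective potential comes from the surface energy, from the distortion around the inclusions, or from both. Canevari and Zarnescu \cite{CZ1,CZ2} treated the Landau--de~Gennes energy with surface densities of quartic growth for $1<\alpha<3/2$. They quote the range of \cite{CDGP} as $1<\alpha<3$, and we claim no novelty for that range. The work closest to ours is by Canevari, Cherednichenko and Zarnescu \cite{CCZ}. They use the same normalization of the surface term and cover all dilute particle sizes, for a scalar linear equation with periodic holes and a \emph{positive} Robin coefficient. At $\alpha=3$ they obtain a capacitary term of the kind introduced in \cite{MK,CM}.

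Our main concern is negative anchoring with $\alpha\ge3$. Here a single particle can make the quadratic part of the energy unstable. The instability is stopped only by the quartic potential, at amplitudes of order $\ep^{-\alpha}$ or larger. The minimum energy then diverges and minimizers are unbounded in $H^1$. To our knowledge this regime has not been analyzed before.

Theorem~\ref{t1} identifies all pairs $(\alpha,g)$ for which minimizers converge in the sense of \cite{CDGP}. Theorems~\ref{t2} and~\ref{t3} describe what happens otherwise. The outcome depends on the far field of a single particle. If that field has a monopole part, the particles together drive the order parameter to infinity. For strong anchoring we prove that the one-particle state is unique up to sign. Symmetry then rules out a monopole, and an effective model exists once the self-energy of the particles is subtracted.

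We borrow three ideas: the Keller--Osserman bound \cite{K,O}, the division by a scalar profile used by Lassoued and Mironescu \cite{LM}, and V\'eron's logarithmic decay law \cite{V} for the scalar equation $\Delta v=v^3$ in exterior domains of $\R^3$. Scalar problems with absorption and a large destabilizing Robin coefficient on a fixed domain are studied in \cite{GRS}. We prove the vector statements that we need.

\section{Background}

Let $\cP\subset\R^3$ be a compact convex body with smooth boundary $\Gamma$ and $\cP=-\cP$. Any spheroid is allowed. Let $\nu$ be its outer normal, put $Y=\R^3\setminus\cP$, and fix $s_0\ge3$ with $\cP\subset B_{s_0-2}$, where $B_s=B(0,s)$. We give
\[
\dot H=\{v\in L^6(Y;\R^3):\nabla v\in L^2\}
\]
the norm $\|\nabla v\|_2$. Fields of bounded support are dense in $\dot H$, and the trace map into $L^2(\Gamma)$ is compact.

The linear response of one particle is described by
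\[
I_\kappa(\xi,\psi)=\int_Y|\nabla\psi|^2+\kappa\int_\Gamma((\xi+\psi)\cdot\nu)^2,\qquad Q_\kappa(\psi)=I_\kappa(0,\psi),
\]
where $\kappa\in\R$, $\xi\in\R^3$ and $\psi\in\dot H$. The form $Q_\kappa$ is nonnegative exactly when $\kappa\ge-g_*$, where
\[
g_*=\min\Big\{\int_Y|\nabla v|^2:\ v\in\dot H,\ \int_\Gamma(v\cdot\nu)^2=1\Big\}>0 .
\]
A \emph{critical mode} is a nonzero $v\in\dot H$ with $Q_{-g_*}(v)=0$. It is harmonic, and
\begin{equation}\label{charge}
v(y)=\frac q{|y|}+O(|y|^{-2}),\qquad 4\pi q=g_*\int_\Gamma(v\cdot\nu)\nu .
\end{equation}
We call a field \emph{charged} if it is not in $L^2(Y)$. For a critical mode this means $q\ne0$.

We say that $\kappa$ is \emph{stable} if $\kappa>-g_*$, or if $\kappa=-g_*$ and no critical mode is charged. By the Fredholm alternative, $\kappa$ is stable exactly when $I_\kappa(\xi,\cdot)$ is bounded below for every $\xi$. A minimizer can then be chosen linearly in $\xi$, and
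\[
\mathsf C_\kappa\xi\cdot\xi=\min_{\psi\in\dot H}I_\kappa(\xi,\psi)
\]
defines a symmetric matrix $\mathsf C_\kappa$.

The nonlinear one-particle problem is
\[
e(\kappa)=\min_{\dot H\cap L^4}J_\kappa,\qquad J_\kappa(v)=Q_\kappa(v)+\int_Y|v|^4 .
\]
Its minimizers will be called \emph{ground states}. They exist by the direct method and the trace inequality
\begin{equation}\label{trace}
\Lambda\int_\Gamma|w|^2\le\frac12\int_{B_{s_0}\setminus\cP}|\nabla w|^2+C\Lambda(1+\Lambda)\int_{B_{s_0}\setminus\cP}|w|^2,\qquad\Lambda>0 .
\end{equation}
They are smooth up to $\Gamma$, solve $\Delta v=2|v|^2v$, and are nonzero if $\kappa<-g_*$. For $a,b\in\R^3$ we write
\[
|a+b|^4=|a|^4+4|a|^2a\cdot b+T(a,b),\qquad T(a,b)=2|a|^2|b|^2+((2a+b)\cdot b)^2 .
\]
Minimizing $2x^2+(2x+|b|^2)^2$ over $x=a\cdot b$ shows that $T(a,b)\ge|b|^4/3$. For a ground state $v$,
\begin{equation}\label{Jexp}
J_\kappa(v+\psi)=e(\kappa)+Q_\kappa(\psi)+\int_YT(v,\psi).
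\end{equation}

Finally, let $\lambda\ge0$ and $\Delta w=2(|w|^2-\lambda)w$ in $B(y,\varrho)$. Then $\Delta|w|\ge|w|^3$ wherever $|w|^2>2\lambda$, and the Keller--Osserman bound \cite{K,O} gives
\begin{equation}\label{KO}
|w(y)|\le C(\varrho^{-1}+\sqrt\lambda)
\end{equation}
with an absolute constant.

\section{Formulation of the problem}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain and $U:\overline\Omega\to\R^3$ a Lipschitz map. Put $H^1_U=U+H_0^1(\Omega;\R^3)$. Fix $\alpha>1$ and $g\in\R$, let $\ep\to0$ along a sequence, and set
\[
r=\ep^\alpha,\qquad g_\ep=g\ep^{3-2\alpha},\qquad\kappa=g_\ep r=g\ep^{3-\alpha}.
\]
Our hypotheses are as follows.
\begin{enumerate}
\item The particles are $\cP_i=x_i+rR_i\cP$, $1\le i\le N$, where $R_i\in SO(3)$. The quantities $N$, $x_i$, $R_i$ depend on $\ep$. The nematic fills $\Oe=\Omega\setminus\bigcup_i\cP_i$.
\item For some fixed $d>0$, the balls $B(x_i,4d\ep)$ are disjoint and lie in $\Omega$.
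\item The measures $\ep^3\sum_i\delta_{(x_i,R_i)}$ converge weakly on $\overline\Omega\times SO(3)$ to $\rho(x)\,dx\,\pi_x(dR)$, where the $\pi_x$ are probability measures and $\rho\not\equiv0$.
\item The magnetization $\mathbf m_\ep$ equals $m\ep^{\beta_1}|\cP_i|R_i\hat{\mathbf z}$ in $\cP_i$ and vanishes outside the particles. The applied field is the constant $\mathbf h_\ep=\ep^{\beta_2}\mathbf h$, and $\beta_1+\beta_2=3-6\alpha$.
\end{enumerate}
The energy of \cite{CDGP} is $\cF_\ep=\cE_\ep+\mathcal M_\ep$, where
\begin{gather*}
\cE_\ep[u]=\cQ_\ep[u]+\int_{\Oe}(1-|u|^2)^2,\qquad
\cQ_\ep[u]=\int_{\Oe}|\nabla u|^2+g_\ep\sum_i\int_{\partial\cP_i}(u\cdot\nu)^2,\\
\mathcal M_\ep=-\int_{\R^3}(\mathbf m_\ep\cdot\mathbf H_\ep+2\mathbf m_\ep\cdot\mathbf h_\ep).
\end{gather*}
Here $\mathbf H_\ep=-\nabla\varphi\in L^2(\R^3)$ and $\mu_0\Delta\varphi=\dv\mathbf m_\ep$. A field $u\in H^1(\Oe;\R^3)$ is \emph{admissible} if $u=U$ on $\partial\Omega$. Admissible minimizers $u_\ep$ exist by \eqref{trace}, and they are the same for $\cF_\ep$ and $\cE_\ep$. The notion of convergence in \cite{CDGP} is
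\begin{equation}\label{conv}
\int_{\Oe}|u_\ep-u_0|^2\to0 .
\end{equation}
For a symmetric matrix $K$ and $u\in H^1_U$, put
\begin{gather*}
A_K(x)=\rho(x)\int RKR^T\,d\pi_x,\qquad\mathbf M(x)=m|\cP|^2\rho(x)\int R\hat{\mathbf z}\,d\pi_x,\\
\cE^K[u]=\int_\Omega|\nabla u|^2+(1-|u|^2)^2+A_Ku\cdot u .
\end{gather*}

\begin{remark}
If assumption 2 holds and $\liminf\ep^3N>0$, then assumption 3 holds along a subsequence, with $\rho\in L^\infty$. For $K=g\int_\Gamma\nu\otimes\nu$, the fields $A_K$ and $\mathbf M$ are those of \cite{CDGP}. We have dropped the conditions $\alpha<2$ and $6\alpha+2\beta_1>9$ imposed there.
\end{remark}

Assumptions 1--4 are in force throughout.

\begin{theorem}\label{t1}
(a) Suppose that one of the following cases occurs, and define $K$ accordingly:
\[
K=\begin{cases}
g\int_\Gamma\nu\otimes\nu,&1<\alpha<3,\ g\in\R,\\
\mathsf C_g,&\alpha=3,\ g\text{ stable},\\
0,&\alpha>3,\ g\ge0 .
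\end{cases}
\]
Then $\min\cE_\ep\to\min\cE^K$, and every sequence of minimizers has a subsequence converging in the sense of \eqref{conv} to a minimizer of
\[
\cF_0[u]=\cE^K[u]-2\int_\Omega\mathbf h\cdot\mathbf M .
\]
If $m\ne0$, then $\min\cF_\ep\to\min\cF_0$ if and only if $9\alpha+2\beta_1>3$.

(b) For every other pair $(\alpha,g)$, we have $\min\cE_\ep\to-\infty$, and no subsequence of minimizers satisfies \eqref{conv} for any $u_0\in L^2(\Omega)$.
\end{theorem}

The next theorem gives rates of divergence. The symbol $\asymp$ means that the ratio of the two sides stays between two positive constants.

\begin{theorem}\label{t2}
Let $\alpha=3$.

(a) If $g=-g_*$ and some critical mode is charged, then $\|u_\ep\|_{L^2(\Oe)}\asymp\ep^{-3/4}$.

(b) If $g<-g_*$ and some ground state of $J_g$ is charged, then
\[
\|u_\ep\|_{L^2(\Oe)}\asymp\ep^{-1}|\log\ep|^{-1/6}.
\]

(c) If every critical mode is charged, then there is $g_1>g_*$ such that (b) applies whenever $-g_1<g<-g_*$.
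\end{theorem}

The hypothesis of (c) holds for balls and nearly spherical spheroids; see Remark~\ref{ball}. Stronger anchoring restores boundedness, for every $\cP$.

\begin{theorem}\label{t3}
There is $g^*=g^*(\cP)>g_*$ such that, for $\kappa\le-g^*$, the functional $J_\kappa$ has exactly two ground states $\pm v_\kappa$. They are odd and lie in $L^2(Y)$. Suppose that $\alpha>3$ and $g<0$, or that $\alpha=3$ and $g\le-g^*$. Put
\[
E_\ep=N\big(r^{-1}e(\kappa)-2r\|v_\kappa\|_{L^2(Y)}^2\big).
\]
Then $\min\cE_\ep-E_\ep$ and $\|u_\ep\|_{L^2(\Oe)}$ are bounded. Every sequence of minimizers has a subsequence such that $\|u_\ep-u_0\|_{L^p(\Oe)}\to0$ for all $1\le p<2$, with $u_0\in H^1_U$ as follows.

(a) If $\alpha>3$, then $u_0$ minimizes $\cE^0$, $\min\cE_\ep-E_\ep\to\min\cE^0$, and
\[
\int_{\Oe}|u_\ep-u_0|^2\to|g|\,|\Gamma|\int_\Omega\rho .
\]

(b) If $\alpha=3$, then $u_0$ minimizes $\cE^{\tilde K}[u]+2\int_\Omega S:\nabla u$. Here $S\in L^\infty$ is the weak limit of $\ep^3\sum_i\sigma_iR_i\mathsf PR_i^T\delta_{x_i}$, for signs $\sigma_i=\pm1$ determined by $u_\ep$. The matrices $\tilde K$ and $\mathsf P$ depend only on $\cP$ and $g$, and are given by \eqref{KP}.

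(c) If $\alpha=3$ and $\cP$ is a ball, then $\tilde K=k_0I$ and $\mathsf P=bI$ with $k_0>0$ and $b\ne0$. Moreover $u_0$ minimizes
\[
\cE^{\rm ball}[u]=\int_\Omega|\nabla u|^2-(\dv u)^2+\big(|\dv u|-|b|\rho\big)_+^2+(1-|u|^2)^2+k_0\rho|u|^2,
\]
and $\min\cE_\ep-E_\ep\to\min\cE^{\rm ball}$.
\end{theorem}

\section{Main Results}

We treat $\cE_\ep$ first and the magnetic term last. Constants $C,c>0$ do not depend on $\ep$, which is always taken small. Unless a set is indicated, $\|\cdot\|_p$ is the $L^p$ norm over the domain of the function.

\subsection{Liquid Crystal Energy}

Since $|g_\ep|Nr^2\le C$, we have $\min\cE_\ep\le\cE_\ep[U]\le C$. Put
\[
\cB_i=B(x_i,d\ep),\qquad L=d\ep/r,\qquad O_\ep=\Oe\cap\bigcup_iB(x_i,s_0r).
\]
For a family $(a_i)$ let $[a]^2=\ep^3\sum_i|a_i|^2$. For a field $u$ let $u_i(y)=R_i^Tu(x_i+rR_iy)$.

\subsubsection{Compactness}

Given $u\in H^1(\Oe)$, let $\tilde u$ be its harmonic extension into the particles. Let $\hat u\in H^1(\Omega)$ equal $u$ outside $\bigcup_i\cB_i$ and be harmonic in each $\cB_i$. We associate with $u$ the data
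\[
\eta_i=\hat u_i(0),\qquad k_i=\sup_{B_{L/2}}|\nabla\hat u_i|,\qquad\psi_i=(u_i-\hat u_i)1_{B_L}\in\dot H .
\]

\begin{lemma}\label{l1}
We have
\begin{gather}
\|\nabla\hat u\|_2\le\|\nabla\tilde u\|_2\le C\|\nabla u\|_2,\qquad\|\tilde u-\hat u\|_2\le C\ep\|\nabla u\|_2,\label{ext}\\
[\eta]\le C\|\hat u\|_{L^2(\Oe)},\qquad[k]\le Cr\|\nabla\hat u\|_2,\label{data}\\
\sum_i\int_{\partial\cP_i}|u-\hat u(x_i)|^2\le Cr\|\nabla u\|_2^2 .\label{osc}
\end{gather}
If $\hat u\to u_0$ in $L^2(\Omega)$ as $\ep\to0$, then for every symmetric $K$
\begin{equation}\label{avg}
\ep^3\sum_iK\eta_i\cdot\eta_i\to\int_\Omega A_Ku_0\cdot u_0 .
\end{equation}
\end{lemma}

\begin{proof}
The gradient bound for harmonic extension from $B_{s_0}\setminus\cP$ into $\cP$ is scale invariant. Together with the Dirichlet principle and Poincar\'e's inequality in $\cB_i$, it gives \eqref{ext}. The mean value property on the outer half of $\cB_i$ and the interior gradient estimate give \eqref{data}.

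Since $\hat u(x_i)$ is the mean of $u$ on $\partial\cB_i$, the field $w=\tilde u-\hat u(x_i)$ satisfies $\|w\|_{L^6(\cB_i)}\le C\|\nabla w\|_{L^2(\cB_i)}$. Now \eqref{osc} follows from the rescaled trace inequality
\[
\int_{\partial\cP_i}|w|^2\le Cr\big(\|\nabla w\|^2_{L^2(\cP_i)}+\|w\|^2_{L^6(\cP_i)}\big).
\]
Finally, $R_i\eta_i$ is the mean of $\hat u$ on $\cB_i$. Written in terms of these means, the sums in \eqref{avg} are uniformly bounded quadratic forms on $L^2(\Omega)$. They converge on $C(\overline\Omega)$ by assumption 3, and \eqref{avg} follows by density.
\end{proof}

\begin{lemma}\label{l2}
If $\alpha=3$, then for every $u\in H^1(\Oe)$
\[
\cQ_\ep[u]=\|\nabla\hat u\|_2^2+\ep^3\sum_iI_g(\eta_i,\psi_i)+O\big(r\|\nabla\hat u\|_2\|u\|_{H^1(\Oe)}\big).
\]
\end{lemma}

\begin{proof}
Since $\hat u_i$ is harmonic in $B_L$ and $\psi_i$ vanishes on $\partial B_L$,
\[
\int_{B_L\setminus\cP}|\nabla u_i|^2=\int_{B_L}|\nabla\hat u_i|^2+\int_Y|\nabla\psi_i|^2-\int_\cP|\nabla\hat u_i|^2-2\int_\Gamma\partial_\nu\hat u_i\cdot\psi_i .
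\]
On $\Gamma$ we have $u_i=\eta_i+\psi_i+O(k_i)$. Thus the last two terms, and the error made by replacing $u_i$ with $\eta_i+\psi_i$ in the anchoring term, are $O(k_i(k_i+|\eta_i|+\|\nabla\psi_i\|_2))$. Multiply by $r=\ep^3$ and sum. The claim follows from Lemma~\ref{l1} and the identity $\ep^3\sum_i\|\nabla\psi_i\|_2^2=\|\nabla(u-\hat u)\|_2^2$.
\end{proof}

Write $\psi_i=\psi_i'+\psi_i''$, where $\psi_i'\in\dot H$ is harmonic and $\psi_i''$ vanishes on $\Gamma$. This decomposition is orthogonal in $\dot H$. The next lemma takes the place of a uniform $H^1$ bound.

\begin{lemma}\label{l3}
Let $\alpha=3$, $g\in\R$ and $u=u_\ep$. Put $X=1+\|u\|_4$ and $Z=\ep^3\sum_i\|\nabla\psi_i''\|_2^2$. Then
\begin{gather}
\|\nabla u\|_2^2+X^4\le Cr^{-1}X^2,\label{crude}\\
\|u-\hat u\|_2^2\le C(\ep X^2+\ep^2Z),\qquad[\eta]\le C\big(\|u\|_2+\ep^{1/2}X+\ep Z^{1/2}\big),\label{close}\\
\cE_\ep[u]\ge\|\nabla\hat u\|_2^2+Z+\int_{\Oe}(1-|u|^2)^2+\ep^3\sum_iI_g(\eta_i,\psi_i')-Cr^{1/2}X\|\nabla\hat u\|_2 .\label{low}
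\end{gather}
\end{lemma}

\begin{proof}
By \eqref{trace}, the anchoring energy is at least $-\frac12\|\nabla u\|_2^2-Cr^{-2}\int_{O_\ep}|u|^2$. Since $|O_\ep|\le Cr^2$ and $\cE_\ep[u]\le C$, H\"older's inequality gives \eqref{crude}.

For $|y|\ge s_0$ the maximum principle gives $|\psi_i'|\le C\|\nabla\psi_i\|_2/|y|$. Using the Sobolev inequality for $\psi_i''$, we get
\[
\int_{B_L\setminus\cP}|\psi_i|^2\le CL\|\nabla\psi_i\|_2^2+CL^2\|\nabla\psi_i''\|_2^2 .
\]
Hence $\|u-\hat u\|_2^2\le C\ep r\|\nabla u\|_2^2+C\ep^2Z$. With \eqref{crude} and \eqref{data}, this proves \eqref{close}. Finally, $I_g(\eta_i,\psi_i)=I_g(\eta_i,\psi_i')+\|\nabla\psi_i''\|_2^2$, so \eqref{low} follows from Lemma~\ref{l2} and \eqref{crude}.
\end{proof}

\subsubsection{The stable range}

We prove the assertions of Theorem~\ref{t1}(a) that concern $\cE_\ep$ and its minimizers. It suffices to establish three facts: compactness of minimizers in the sense of \eqref{conv}, with limits in $H^1_U$; the bound $\liminf\cE_\ep[u_\ep]\ge\cE^K[u_0]$; and the bound $\limsup\min\cE_\ep\le\cE^K[w]$ for $w$ in a dense subset of $H^1_U$.

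1. \emph{The case $\alpha<3$.} Here $\kappa\to0$. By \eqref{osc}, the anchoring energy of any $u$ equals
\[
\ep^3\sum_iK\eta_i\cdot\eta_i+O\big(|\kappa|^{1/2}[\eta]\|\nabla u\|_2+|\kappa|\|\nabla u\|_2^2\big).
\]
Lemma~\ref{l1} therefore gives $\cE_\ep[u]\ge\frac12\|\nabla u\|_2^2+\|u\|_4^4-C\|u\|_2^2$, so $\tilde u_\ep$ is bounded in $H^1$. By \eqref{avg}, the anchoring energy converges whenever the extensions converge weakly in $H^1$. Since $|\Omega\setminus\Oe|\to0$, lower semicontinuity gives the lower bound. The restriction of $w$ to $\Oe$ gives the upper bound.

2. \emph{The case $\alpha>3$, $g\ge0$.} Dropping the anchoring term gives compactness and the lower bound. For Lipschitz $w\in H^1_U$, let $w^\circ$ be $w$ times a cutoff that vanishes in the balls $B(x_i,s_0r)$ and equals one outside the balls $B(x_i,2s_0r)$. Then
\begin{equation}\label{cut}
\|w^\circ-w\|_{H^1}^2\le CNr\le C\ep^{\alpha-3},
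\end{equation}
and $\cE_\ep[w^\circ]\to\cE^0[w]$.

3. \emph{The case $\alpha=3$, $g$ stable.} In \eqref{low} we have $I_g(\eta_i,\psi_i')\ge\mathsf C_g\eta_i\cdot\eta_i$, and $[\eta]^2\le C(X^2+\ep^2Z)$. Hence $\|\nabla\hat u_\ep\|_2$, $Z$ and $X$ are bounded. Along a subsequence, $\hat u_\ep\rightharpoonup u_0$ in $H^1$, and \eqref{close} gives \eqref{conv}. The lower bound follows from \eqref{low}, \eqref{avg} and Fatou's lemma.

For the upper bound, fix $\delta>0$. Choose fields $\psi^\xi$ of bounded support, linear in $\xi$, with $I_g(\xi,\psi^\xi)\le\mathsf C_g\xi\cdot\xi+\delta|\xi|^2$. Given $w\in H^1_U$, define an admissible $u$ by
\begin{equation}\label{rec}
\hat u=\hat w,\qquad\psi_i=\psi^{\eta_i}.
\end{equation}
These fields are bounded in $H^1(\Oe)$. Moreover $\tilde u\to w$ in $L^4$ and $\|\nabla\hat w\|_2\le\|\nabla w\|_2$. Lemma~\ref{l2} and \eqref{avg} give $\limsup\cE_\ep[u]\le\cE^K[w]+C\delta$. Let $\delta\to0$.\qed

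\subsubsection{Loss of compactness}

\begin{proof}[Proof of Theorem~\ref{t1}(b), except for $\alpha=3$, $g=-g_*$]
Put $\Lambda=-\kappa$. Either $\Lambda>g_*$ is fixed or $\Lambda\to\infty$. In both cases there is $v$, supported in a fixed ball, with $J_\kappa(v)\le-c\Lambda^3$. In the first case take a small multiple of a field with $Q_\kappa<0$. In the second, extend $\nu$ along normal lines, put $t=\operatorname{dist}(y,\cP)$, and take $v=\Lambda(1-\Lambda t/2)_+\nu$. Then
\[
J_\kappa(v)=\big(\tfrac12-1+\tfrac25\big)\Lambda^3|\Gamma|+O(\Lambda^2).
\]
Cut off $U$ as in \eqref{cut}, with a larger fixed radius if necessary, and insert $r^{-1}R_iv(R_i^T(x-x_i)/r)$ at each particle. Since $Nr\Lambda\asymp1$, this gives
\[
\min\cE_\ep\le C-cN\Lambda^3/r\le-c\Lambda^2/r^2 .
\]
On the other hand, \eqref{trace} gives $\cE_\ep[u]\ge-C\Lambda^2r^{-2}\int_{O_\ep}|u|^2$. Thus $\int_{O_\ep}|u_\ep|^2\ge c$. As $|O_\ep|\to0$, this excludes \eqref{conv}.
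\end{proof}

The remaining case is covered by the proof of Theorem~\ref{t2}(a), which we now prepare. Let $\chi_L(y)=\chi(|y|/L)$, where $0\le\chi\le1$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Given a field $v$ on $Y$ and signs $\sigma_i$, put
\begin{equation}\label{V}
V(x)=\sum_i\sigma_ir^{-1}R_i(\chi_Lv)\big(R_i^T(x-x_i)/r\big).
\end{equation}
Then $\cQ_\ep[V]=Nr^{-1}Q_\kappa(\chi_Lv)$ and $\|V\|_p^p=Nr^{3-p}\|\chi_Lv\|_p^p$.

Fix $0\le\theta\in C_c^\infty(\Omega)$ with $\int\theta\rho>0$. For any $q\in\R^3$ we can choose a coordinate vector $\mathbf e$ and the signs so that
\begin{equation}\label{signs}
\sum_i\theta(x_i)\sigma_iR_iq\cdot\mathbf e\ge\frac{|q|}3\sum_i\theta(x_i)\ge c|q|\ep^{-3}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t2}(a)]
Let $v$ be a charged critical mode, let $q$ be as in \eqref{charge}, and put $M=\ep^{-3/4}$. We have
\[
\cQ_\ep[V]=Nr^{-1}\int_Y|\nabla\chi_L|^2|v|^2\le C\ep^{-4},\qquad\|V\|_4^4\le C\ep^{-6}.
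\]
For a fixed Lipschitz $w$, the bilinear form of $\cQ_\ep$ satisfies
\[
\cQ_\ep(V,w)=-\int_{\Oe}\Delta V\cdot w=-4\pi\sum_i\sigma_iR_iq\cdot w(x_i)+O(\ep^{-2}).
\]
Test with $U+\delta(M\theta\mathbf e+M^{-1}V)$ and use \eqref{signs}. The energy is at most $(-c\delta^2+C\delta^4+o(1))M^4$. Fixing $\delta$ small, we obtain $\min\cE_\ep\le-cM^4$.

Now let $u=u_\ep$. Since $Q_g\ge0$, we have $I_g(\eta_i,\psi_i')\ge-C|\eta_i|(|\eta_i|+\|\nabla\psi_i\|_2)$. By \eqref{crude}, the sum in \eqref{low} is at least $-C[\eta]([\eta]+r^{-1/2}X)$. Insert \eqref{close}, and absorb the terms containing $Z$ and $\|\nabla\hat u\|_2$ by Young's inequality. The result is
\[
\|u\|_4^4+cM^4\le CM^2X\|u\|_2+C\ep^{-1}X^2 .
\]
Since $\ep^{-1}=o(M^2)$ and $\|u\|_2\le CX$, this gives first $X\le CM$ and then $\|u\|_2\ge cM$. The proof of Theorem~\ref{t1}(b) is also complete.
\end{proof}

\subsubsection{Charged ground states}

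For $s=|y|\ge s_0$ let
\[
\Phi(s)=\frac{A}{s\sqrt{\log s}} .
\]
We fix $A\ge1$ so that $\Phi(s_0)$ exceeds the right side of \eqref{KO} for $\varrho=\lambda=1$. Then
\[
\Delta\Phi=As^{-3}\big(\tfrac12(\log s)^{-3/2}+\tfrac34(\log s)^{-5/2}\big)\le2\Phi^3 .
\]
For a ground state $v$, let $\bar v(s)$ be its mean on $\partial B_s$, and put
\[
a(s)=s\bar v(s),\qquad\mu(s)=s\max_{\partial B_s}|v| .
\]

\begin{lemma}\label{l4}
For $s\ge s_0$ we have $|v|\le\Phi$ and $s|a'|\le2\mu^3$. If $v$ is odd, then $|v|\le Cs^{-2}$, with $C$ independent of $\kappa$. There is an absolute constant $C_0$ such that $v$ is charged if and only if
\begin{equation}\label{crit}
C_0\mu(s_1)\le\tfrac13\quad\text{and}\quad|a(s_1)|>4(C_0\mu(s_1))^3\qquad\text{for some }s_1\ge s_0 .
\end{equation}
In that case $|a(s)|\ge c/\sqrt{\log s}$ for large $s$.
\end{lemma}

\begin{proof}
By \eqref{KO}, $v\to0$ at infinity and $|v|<\Phi$ on $\partial B_{s_0}$. Since $\Delta|v|\ge2|v|^3$, comparison gives $|v|\le\Phi$. Comparison with multiples of $1/s$ shows that $\mu$ is nonincreasing. Averaging the equation gives $|a''|\le2\mu^3/s^2$. As $a$ is bounded, $a'\to0$, and so $s|a'|\le2\mu^3$.

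For $R\in SO(3)$, the field $z=v-v\circ R$ has zero spherical means. Also $z\cdot\Delta z\ge0$, because $v\mapsto|v|^2v$ is monotone. The first nonzero eigenvalue of the unit sphere is $2$, so $\mathsf m(s)=\|z(s\,\cdot)\|_{L^2(S^2)}$ satisfies $\mathsf m''+2\mathsf m'/s\ge2\mathsf m/s^2$ where it is positive. Hence $\mathsf m(s)\le\mathsf m(s_1)(s_1/s)^2$ for $s\ge s_1\ge s_0$. For $s\ge2s_1$, apply the mean value inequality to the subharmonic function $|z|^2$. For $s\le2s_1$, use the monotonicity of $\mu$. After averaging over $R$ we obtain
\begin{equation}\label{dip}
|v-\bar v|\le C_0\mu(s_1)s_1/s^2,\qquad s\ge s_1 .
\end{equation}
Taking $s_1=s_0$ proves the assertion about odd $v$.

Suppose that \eqref{crit} holds. Put $n(s)=(C_0\mu(s_1)s_1/s)^3\le1/27$ and $\Upsilon=|a|-4n$. By \eqref{dip}, $\mu\le|a|+n^{1/3}$, so $s|a'|\le8|a|^3+8n$. While $\Upsilon>0$, we have
\[
s\Upsilon'\ge-8|a|^3+4n\ge-32\Upsilon^3+4n(1-512n^2)\ge-32\Upsilon^3 .
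\]
Since $\Upsilon(s_1)>0$, it follows that $\Upsilon^{-2}\le\Upsilon(s_1)^{-2}+64\log(s/s_1)$ for all $s\ge s_1$. This proves the lower bound on $|a|$, and $v\notin L^2$.

If \eqref{crit} fails, then $|a|\le4C_0^3\mu^3\le\mu/2$ for large $s$, because $\mu\to0$. Now \eqref{dip} gives $\mu\le C/s$, so $v\in L^2$.
\end{proof}

By interior estimates, each of the two decay bounds on $v$ gives the same bound on $s|\nabla v|$ for $s\ge2s_0$, up to a constant.

From now on $V$ is built from a ground state $v$ of $J_\kappa$. Put $f=-\Delta V+2|V|^2V$. This field is supported in the shells $d\ep\le|x-x_i|\le2d\ep$. There it consists of rescaled copies of
\[
f^L=-\Delta(\chi_Lv)+2\chi_L^3|v|^2v .
\]
Since $V$ satisfies the natural boundary condition on the particles, for admissible $\phi$ we have
\begin{equation}\label{exp}
\begin{split}
\cE_\ep[V+\phi]={}&Nr^{-1}e(\kappa)+\cT_\ep+2\int f\cdot\phi+\cQ_\ep[\phi]\\
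&+\int_{\Oe}\big(T(V,\phi)+1-2|V+\phi|^2\big).
\end{split}
\end{equation}
Here $\cT_\ep$ is the cost of the cutoff. By \eqref{Jexp},
\begin{equation}\label{tail}
\cT_\ep=Nr^{-1}\int_Y\big(|\nabla z_L|^2+T(v,-z_L)\big),\qquad z_L=(1-\chi_L)v .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t2}(b)]
Put $\ell=|\log\ep|$ and $M=\ep^{-1}\ell^{-1/6}$.

1. \emph{Upper bound for the energy.} Let $v$ be charged. Lemma~\ref{l4} gives
\[
|f|\le CM^3,\qquad\cT_\ep\le C\ep^{-4}/\ell=o(M^4),\qquad\|V\|_2^2\le C\ep^{-2}/\ell=o(M^2).
\]
By the divergence theorem, $\int f^L=-4\pi a(L)+O(\ell^{-3/2})$, and $|a(L)|\ge c\ell^{-1/2}$. Use \eqref{signs} with $q=a(L)$, and take $\phi=U+\delta M\theta\mathbf e$. Then
\[
2\int f\cdot\phi\le(-c\delta+o(1))M^4,\qquad\cQ_\ep[\phi]+\int T(V,\phi)\le(C\delta^4+o(1))M^4 .
\]
For a small fixed $\delta$, \eqref{exp} yields
\begin{equation}\label{up}
\min\cE_\ep\le Nr^{-1}e(g)-cM^4 .
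\end{equation}

2. \emph{Truncation.} Let $u=u_\ep$. On $\Oe\setminus O_\ep$ define
\[
\Psi(x)=\sum_ir^{-1}(\chi_L\Phi)\big((x-x_i)/r\big),\qquad\zeta=(|u|-\Psi)_+ .
\]
We have $-\Delta\Psi+2\Psi^3\ge-CM^3$ and $\|\Psi\|_2=o(M)$. The field $ru_i$ satisfies the equation preceding \eqref{KO} with $\lambda=r^2$. Hence $\zeta$ vanishes near the spheres $|x-x_i|=s_0r$, and we extend it by zero to $O_\ep$.

Let $u'=u$ where $\zeta=0$, and $u'=\Psi u/|u|$ elsewhere. This $H^1$ field is a sum of $N$ pieces supported in the disjoint balls $\overline B(x_i,2d\ep)$. Therefore $\cQ_\ep[u']+\|u'\|_4^4\ge Nr^{-1}e(g)$. Splitting the gradients into modulus and direction gives
\[
|\nabla u|^2+|u|^4\ge|\nabla u'|^2+|u'|^4+2\nabla\Psi\cdot\nabla\zeta+4\Psi^3\zeta+\zeta^4
\]
on $\Oe\setminus O_\ep$. We integrate by parts, noting that $\Psi=0$ near $\partial\Omega$, and use \eqref{up}:
\[
\|\zeta\|_4^4+cM^4\le CM^3\|\zeta\|_1+2\|u\|_2^2 .
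\]
By \eqref{crude}, $\int_{O_\ep}|u|^2\le CrX^2\le C$. Thus $\|\zeta\|_2\le\|u\|_2\le\|\zeta\|_2+o(M)$. The last display now gives $\|\zeta\|_4\le CM$, and then $\|\zeta\|_1\ge cM$. Hence $\|u\|_2\asymp M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}(c)]
Let $g_n<-g_*$ tend to $-g_*$, and let $v_n$ be ground states of $J_{g_n}$. It suffices to show that a subsequence is charged. Put $t_n=\|\nabla v_n\|_2>0$ and $w_n=v_n/t_n$. Testing the equation with $v_n$ gives
\[
Q_{g_n}(w_n)=-2t_n^2\|w_n\|_4^4\le0 .
\]
Along a subsequence $w_n\rightharpoonup w$, and $g_*\int_\Gamma(w\cdot\nu)^2\ge1\ge\|\nabla w\|_2^2$. By the definition of $g_*$, both inequalities are equalities. So $w$ is a critical mode, $Q_{g_n}(w_n)\to0$, and $t_n\to0$ by Fatou's lemma.

Since $w$ is charged, $|a_n(s_0)|\ge ct_n$. Since $|v_n|$ is subharmonic and $\|v_n\|_6\le Ct_n$, we also have $\mu_n(s_0)\le Ct_n$. Thus \eqref{crit} holds for large $n$.
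\end{proof}

\subsubsection{Strong anchoring}

Let $\Lambda=-\kappa$ be large. By convexity, $y=y_0+t\nu(y_0)$, with $y_0\in\Gamma$ and $t\ge0$, defines smooth coordinates on $\overline Y$. For $t\le2$ their Jacobian lies between $1$ and $1+Ct$. We extend $\nu$ independently of $t$ and put $D_\varrho=\{0<t<\varrho\}$.

Call $w\in H^1(D_2)$ a \emph{layer minimizer} if, for some $\lambda\in[0,1]$, it minimizes
\[
\int_{D_2}\big(|\nabla w|^2+|w|^4-2\lambda|w|^2\big)-\Lambda\int_\Gamma(w\cdot\nu)^2
\]
among fields with the same trace on $\{t=2\}$. Ground states are layer minimizers. So are the fields $ru_i$ for $u=u_\ep$, with $\lambda=r^2$.

\begin{lemma}\label{l5}
As $\Lambda\to\infty$, uniformly over layer minimizers,
\[
\int_{D_1}|w|^2=\Lambda|\Gamma|+O(\sqrt\Lambda),\qquad\min_{\sigma=\pm1}\ \sup_{D_{1/\Lambda}}\big|(t+\Lambda^{-1})w-\sigma\nu\big|\to0 .
\]
\end{lemma}

For large $\Lambda$ we call the minimizing $\sigma$ the \emph{sign} of $w$.

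\begin{proof}
1. \emph{A scalar profile.} Put
\[
\beta(y_0)=\tfrac16\Delta t\big|_{t=0},\qquad t_1=t+\frac1{\Lambda-\beta},\qquad F=\frac{e^{-\beta t_1}}{t_1}.
\]
Then $\partial_tF=-(\beta+1/t_1)F$, so $\partial_\nu F=-\Lambda F$ on $\Gamma$. The first and second derivatives of $\log F$ with respect to $y_0$ are bounded uniformly in $\Lambda$. Since $\Delta t=6\beta+O(t)$, in $D_1$ we have
\[
\frac{\Delta F}F=\Big(\beta+\frac1{t_1}\Big)^2+\frac1{t_1^2}-\frac{6\beta}{t_1}+O(1)=\frac2{t_1^2}-\frac{4\beta}{t_1}+O(1)=2F^2+O(1).
\]
Thus $\omega=\Delta F/(2F)-F^2+\lambda$ is uniformly bounded.

Write $w=Fz$. Then
\[
|\nabla w|^2=F^2|\nabla z|^2+\dv(|z|^2F\nabla F)-|w|^2\Delta F/F .
\]
Integrating this identity shows that $z$ minimizes
\[
G(z)=\int_{D_1}\Big(F^2|\nabla z|^2+\big(F^2(|z|^2-1)-\omega\big)^2\Big)+\Lambda\int_\Gamma F^2|z\times\nu|^2
\]
among fields with the same trace on $\{t=1\}$.

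By \eqref{KO} and interior estimates, $z$ and $\nabla z$ are uniformly bounded for $1/2\le t\le1$. Compare $z$ with the field equal to $\nu$ for $t\le1/2$ and to $(2-2t)\nu+(2t-1)z$ for $t\ge1/2$. This gives
\begin{equation}\label{G}
G(z)\le\Lambda E_\Gamma+O(\log\Lambda),\qquad E_\Gamma=\int_\Gamma|\nabla_\Gamma\nu|^2 .
\end{equation}
In particular $\||w|^2-F^2\|_{L^2(D_1)}\le C\sqrt\Lambda$. As $\int_{D_1}F^2=\Lambda|\Gamma|+O(\log\Lambda)$, the first assertion follows.

2. \emph{Tangential derivatives use up the bound \eqref{G}.} Take any sequence of layer minimizers with $\Lambda\to\infty$. It suffices to prove the second assertion along a subsequence. Regard $z$ as a function of $y_0$ and $\tau=\Lambda t$. For each fixed $\tau_1$, \eqref{G} gives
\[
\int_0^{\tau_1}\!\!\int_\Gamma\Big(\frac{|\nabla_\Gamma z|^2+\Lambda^2|z_\tau|^2}{(1+\tau)^2}+\frac{\Lambda^2(|z|^2-1)^2}{2(1+\tau)^4}\Big)+\Lambda^2\int_{\{\tau=0\}}|z\times\nu|^2\le E_\Gamma+o(1).
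\]
A subsequence converges weakly in $H^1(\Gamma\times(0,\tau_1))$ for every $\tau_1$. The limit is independent of $\tau$, has unit length, and is parallel to $\nu$. Since it lies in $H^1(\Gamma)$ and $\Gamma$ is connected, it equals $\nu$ or $-\nu$.

By lower semicontinuity, the term with $\nabla_\Gamma z$ contributes at least $E_\Gamma\tau_1/(1+\tau_1)$ in the limit. Letting $\tau_1\to\infty$ shows that all the other terms, restricted to $\tau<2$, tend to zero. We control $z\times\nu$ by its trace and by $z_\tau$, and conclude that
\begin{equation}\label{small}
\Lambda^3\int_{D_{2/\Lambda}}\big((|z|^2-1)^2+|z\times\nu|^2\big)\,dy\to0 .
\end{equation}

3. \emph{Uniform convergence.} The field $W(x)=\Lambda^{-1}w(x/\Lambda)$ satisfies
\[
\Delta W=2(|W|^2-\lambda\Lambda^{-2})W,\qquad\partial_\nu W=-(W\cdot\nu)\nu\quad\text{on }\Lambda\Gamma .
\]
By \eqref{G}, it is bounded in $H^1(B(x_0,2)\setminus\Lambda\cP)$, uniformly in $x_0\in\Lambda\Gamma$. So the right side of the equation is locally bounded in $L^2$, and the Neumann datum is locally bounded in $H^{1/2}$. The surfaces $\Lambda\Gamma$ are uniformly smooth. The local $H^2$ estimate for the Neumann problem therefore bounds $W$, and hence $z(x/\Lambda)$, in $C^{1/2}(B(x_0,3/2)\setminus\Lambda\cP)$.

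Since $dx=\Lambda^3dy$, this equicontinuity and \eqref{small} imply that $|z|\to1$ and $z\times\nu\to0$ uniformly in $D_{1/\Lambda}$. That set is connected, so $z$ is uniformly close to one of $\pm\nu$. Finally, $(t+\Lambda^{-1})F\to1$ uniformly there.
\end{proof}

\begin{lemma}\label{l6}
There is $g^*>g_*$ with the following property. If $\Lambda\ge g^*$ and $w,w'$ are layer minimizers of the same sign, then for all $\psi\in H^1(D_{1/\Lambda})$
\begin{equation}\label{gap}
\Lambda\int_\Gamma(\psi\cdot\nu)^2\le\frac9{10}\int_{D_{1/\Lambda}}\Big(|\nabla\psi|^2+2|w|^2|\psi|^2+((w+w')\cdot\psi)^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
Put $n=\psi\cdot\nu$ and $F_0=(t+\Lambda^{-1})^{-1}$. By Lemma~\ref{l5}, for large $\Lambda$ the integrand on the right is at least $n_t^2+\frac{29}5F_0^2n^2$. On each normal segment,
\[
\Lambda n(0)^2=\int_0^{1/\Lambda}\big(\Lambda^2n^2-2\Lambda(1-\Lambda t)nn_t\big)\,dt\le\int_0^{1/\Lambda}\Big(\frac9{10}n_t^2+\Big(4+\frac{10}9\Big)F_0^2n^2\Big)dt,
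\]
where we used $\Lambda=(1+\Lambda t)F_0$. Now $\frac{46}9<\frac9{10}\cdot\frac{29}5$, and the Jacobian is at least one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
1. \emph{Uniqueness and symmetry.} Let $v,v'$ be ground states of the same sign, and put $\psi=v'-v$. By \eqref{Jexp} and \eqref{gap},
\[
0=Q_\kappa(\psi)+\int_YT(v,\psi)\ge\tfrac1{10}\|\nabla\psi\|_2^2 .
\]
So there is exactly one ground state $v=v_\kappa$ of sign $+1$, and the only other one is $-v$. If $R\in O(3)$ preserves $\cP$, then $R^Tv(Ry)$ is a ground state of sign $+1$, and hence equals $v$. Taking $R=-I$ shows that $v$ is odd.

Lemmas~\ref{l4} and~\ref{l5} and \eqref{KO} now give $\|v\|_2^2=\Lambda|\Gamma|+O(\sqrt\Lambda)$. For any choice of signs in \eqref{V},
\begin{equation}\label{Vnorm}
\|V\|_2^2=Nr\|v\|_2^2+o(1)\le C,\qquad\|V\|_1\le CNr^2(\sqrt\Lambda+L)\to0 .
\end{equation}
Thus $\|V\|_p\to0$ for $p<2$. Moreover $|f|\le Cr\ep^{-4}$, and $f$ has zero mean on each shell because $v$ is odd. Poincar\'e's inequality on the shells and \eqref{tail} give
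\begin{equation}\label{fsmall}
\Big|\int f\cdot\phi\Big|\le Cr\ep^{-3}\|\nabla\phi\|_2,\qquad0\le\cT_\ep\le Cr^2\ep^{-6}.
\end{equation}
Identity \eqref{exp} becomes
\begin{equation}\label{exp2}
\begin{split}
\cE_\ep[V+\phi]-E_\ep={}&\cT_\ep+2\int f\cdot\phi+\cQ_\ep[\phi]\\
&+\int_{\Oe}\big(T(V,\phi)+1-2|\phi|^2-4V\cdot\phi\big)+o(1).
\end{split}
\end{equation}
Take $\phi=w^\circ$ as in \eqref{cut}, and note that $\int|V|^2|w^\circ|^2\le CNr$. It follows that $\min\cE_\ep-E_\ep\le C$. If $\alpha>3$, it also follows that
\begin{equation}\label{up2}
\limsup\,(\min\cE_\ep-E_\ep)\le\min\cE^0 .
\end{equation}

2. \emph{Compactness and part (a).} For $u=u_\ep$, let $\sigma_i$ be the sign of $ru_i$, and put $\phi_\ep=u-V$. Apply \eqref{gap} with $w=\sigma_iv$, $w'=ru_i$ and $\psi=w'-w$. After rescaling and summing,
\begin{equation}\label{absorb}
|g_\ep|\sum_i\int_{\partial\cP_i}(\phi_\ep\cdot\nu)^2\le\frac9{10}\int_{O_\ep}\big(|\nabla\phi_\ep|^2+T(V,\phi_\ep)\big).
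\end{equation}
Together with $T(V,\phi)\ge|\phi|^4/3$ and \eqref{Vnorm}--\eqref{exp2}, this yields
\[
C\ge\min\cE_\ep-E_\ep\ge c\|\nabla\phi_\ep\|_2^2+c\|\phi_\ep\|_4^4-C .
\]
Along a subsequence, $\tilde\phi_\ep\rightharpoonup u_0$ in $H^1$. The boundedness and $L^p$ assertions now follow from \eqref{Vnorm}.

Let $\alpha>3$. Both quantities in \eqref{fsmall} tend to zero. By \eqref{absorb}, we may discard the anchoring term in \eqref{exp2} together with the integral of $|\nabla\phi_\ep|^2+T$ over $O_\ep$. Since $|O_\ep|\to0$ and $V\to0$ in $L^{6/5}$, lower semicontinuity and Fatou's lemma give $\liminf(\min\cE_\ep-E_\ep)\ge\cE^0[u_0]$. In view of \eqref{up2}, $u_0$ minimizes $\cE^0$ and the energies converge. Finally,
\[
\|u_\ep-u_0\|_2^2=\|V\|_2^2+o(1)=Nr\Lambda|\Gamma|+o(1),\qquad Nr\Lambda=|g|\ep^3N\to|g|\int_\Omega\rho .
\]

3. \emph{The reduced energy for $\alpha=3$.} Now $v$ is fixed. Put $\mathsf V=2|v|^2I+4v\otimes v$, so that $|\mathsf V|\le C|y|^{-4}$, and let
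\[
\tilde I(\xi,\psi)=I_g(\xi,\psi)+\int_Y\mathsf V(\xi+\psi)\cdot(\xi+\psi).
\]
Define
\begin{equation}\label{KP}
\tilde K\xi\cdot\xi=\min_{\psi\in\dot H}\tilde I(\xi,\psi),\qquad\mathsf P=\lim_{s\to\infty}\int_{\partial B_s}\Big(\partial_sv-\frac vs\Big)\otimes y .
\end{equation}
By \eqref{gap} with $w=w'=v$, we have $\tilde I\ge\frac1{10}\int_Y(|\nabla\psi|^2+2|v|^2|\xi+\psi|^2)$. So the minimum is attained and defines a positive definite symmetric matrix $\tilde K$. By Green's formula and the integrability of $|y||v|^3$, the limit exists and $\int f^L\otimes y\to\mathsf P$.

Consider any signs and any admissible $\phi$ bounded in $H^1(\Oe)$, with data $\eta_i,k_i,\psi_i$. We claim that
\begin{equation}\label{red}
\cE_\ep[V+\phi]-E_\ep=\cE^0[\hat\phi]+\ep^3\sum_i\tilde I(\eta_i,\psi_i)+2\int f\cdot\hat\phi+\cT_\ep+o(1).
\end{equation}
To prove this, write
\[
\int T(V,\phi)=\ep^3\sum_i\int_Y\chi_L^2\,\mathsf V\phi_i\cdot\phi_i+4\int(V\cdot\phi)|\phi|^2+\int|\phi|^4 .
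\]
We have $\chi_L\phi_i-(\eta_i+\psi_i)=\chi_L\hat\phi_i-\eta_i$. Splitting at $|y|=L/2$ and using \eqref{data}, we get
\[
\ep^3\sum_i\int_Y\frac{|\chi_L\hat\phi_i-\eta_i|^2}{|y|^4}\le C\big(L[k]^2+L^{-4}r^{-2}\|\hat\phi\|_2^2+L^{-1}[\eta]^2\big)\le C\ep^2 .
\]
The same weighted sum for $\eta_i+\psi_i$ is bounded, by the Sobolev inequality. So the term containing $\mathsf V$ is bounded, and we may replace $\chi_L\phi_i$ by $\eta_i+\psi_i$ in it with error $o(1)$. Next, H\"older's inequality gives
\[
\int|V||\phi|^3\le\big\||V||\phi|\big\|_2^{1/2}\|V\|_{3/2}^{1/2}\|\phi\|_6^{5/2}\to0 .
\]
Finally, $\|\phi-\hat\phi\|_4\to0$ by \eqref{ext}, and $\phi=\hat\phi$ on the support of $f$. Thus \eqref{red} follows from \eqref{exp2} and Lemma~\ref{l2}.

For $w\in H^1_U$ put
\[
\cH^\sigma_\ep[w]=\cE^{\tilde K}[w]+2\int f\cdot w+\cT_\ep ,
\]
where $f$ is built with the signs $\sigma=(\sigma_i)$. For the signs of $u_\ep$, \eqref{red} and \eqref{avg} give
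\begin{equation}\label{Lb}
\min\cE_\ep-E_\ep\ge\cH_\ep^\sigma[\hat\phi_\ep]-o(1).
\end{equation}
Conversely, let $\sigma'$ be any signs and $w_\ep$ any bounded sequence in $H^1_U$. Construct $\phi$ from $w_\ep$ by \eqref{rec}, with $\tilde I$ in place of $I_g$. Then \eqref{red}, followed by $\delta\to0$, gives
\begin{equation}\label{Ub}
\min\cE_\ep-E_\ep\le\cH_\ep^{\sigma'}[w_\ep]+o(1).
\end{equation}

4. \emph{Part (b).} Pass to a subsequence along which $S$ exists. By Taylor expansion on each shell, $\int f\cdot w\to\int S:\nabla w$ for $w\in C_c^\infty(\Omega)$. Take $\sigma'=\sigma$ and $w_\ep=\hat\phi_\ep+w$ in \eqref{Ub}, and subtract \eqref{Lb}. Since $\hat\phi_\ep\rightharpoonup u_0$ in $H^1$, we obtain
\[
0\le\cE^{\tilde K}[u_0+w]-\cE^{\tilde K}[u_0]+2\int_\Omega S:\nabla w .
\]
This proves (b) by density.

5. \emph{Part (c).} For a ball, Step 1 gives $v=\mathsf v(s)y/s$. Hence $\tilde K=k_0I$ with $k_0>0$, and $\mathsf P=bI$ with $b=\frac{4\pi}3\lim s^4(\mathsf v/s)'$. The equation reads $(s^4(\mathsf v/s)')'=2s^3\mathsf v^3$. If $b=0$, two integrations from infinity show that $n=\sup_{s\ge s_1}s^2|\mathsf v|$ satisfies $n\le n^3/(5s_1^2)$. Then $n=0$ for large $s_1$, and $v=0$ by uniqueness for the ODE. This is false, so $b\ne0$.

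The field $f^L$ is radial. Thus $f^L=-\nabla\vartheta$ for a radial $\vartheta$ supported in $\overline B_{2L}$, with $|\vartheta|\le CL^{-3}$ and $\int\vartheta\to b$. Consequently
\[
f=-\nabla\Theta,\qquad\Theta(x)=\sum_i\sigma_ir^{-2}\vartheta\big((x-x_i)/r\big),\qquad|\Theta|\le C .
\]
The field $z_L$ in \eqref{tail} is curl free. Hence $\|\nabla z_L\|_2=\|\dv z_L\|_2=O(L^{-3/2})$ and
\[
\nabla(\vartheta+\dv z_L)=2(1-\chi_L^3)|v|^2v .
\]
Integrating from infinity gives $\|\vartheta+\dv z_L\|_2\le CL^{-7/2}$. As $N/r\le CL^3$, we find that $\cT_\ep=\|\Theta\|_2^2+O(L^{-2})$. Therefore
\begin{equation}\label{Hball}
\cH_\ep^\sigma[w]=\cE^{k_0I}[w]-\|\dv w\|_2^2+\|\dv w+\Theta\|_2^2+o(1).
\end{equation}
On $H^1_U$, the quantity $\|\nabla w\|_2^2-\|\dv w\|_2^2$ equals $\|\curl w\|_2^2$ plus a constant, so it is weakly lower semicontinuous. Every weak limit $\Theta_0$ of $\Theta$ satisfies $|\Theta_0|\le|b|\rho$. Hence \eqref{Lb} gives
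\[
\liminf\,(\min\cE_\ep-E_\ep)\ge\cE^{\rm ball}[u_0].
\]

For the upper bound, fix $w\in H^1_U$. Choose $\Theta_0$ with $|\Theta_0|\le|b|\rho$ and $|\dv w+\Theta_0|=(|\dv w|-|b|\rho)_+$. In each cube $\mathcal C$ of a fixed grid, choose the signs so that $b\ep^3\sum_{x_i\in\mathcal C}\sigma_i\to\int_{\mathcal C}\Theta_0$. Refining the grid diagonally, we obtain $\Theta\rightharpoonup\Theta_0$ in $L^2$.

Let $z_\ep=\nabla\Delta^{-1}(\Theta_0-\Theta)$, where $\Delta^{-1}$ is the Newtonian potential in $\R^3$. Then $z_\ep\rightharpoonup0$ in $H^1(\Omega)$. For $\theta\in C_c^\infty(\Omega)$, the fields $w_\ep=w+\theta z_\ep$ satisfy
\[
\curl w_\ep=\curl w+o(1),\qquad\dv w_\ep+\Theta=\dv w+\Theta_0+(1-\theta)(\Theta-\Theta_0)+o(1)
\]
in $L^2$. Insert them into \eqref{Ub} and \eqref{Hball}, and then let $\theta\to1$ in $L^2$. Since $\Theta$ is uniformly bounded, this gives $\limsup(\min\cE_\ep-E_\ep)\le\cE^{\rm ball}[w]$.
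\end{proof}

\subsection{Magnetic Energy}

By assumptions 3 and 4,
\[
\int\mathbf m_\ep\cdot\mathbf h_\ep=m|\cP|^2\ep^3\sum_i\mathbf h\cdot R_i\hat{\mathbf z}\to\int_\Omega\mathbf h\cdot\mathbf M .
\]
Let $\Pi$ be the orthogonal projection of $L^2(\R^3;\R^3)$ onto gradients. Then
\[
-\int\mathbf m_\ep\cdot\mathbf H_\ep=\mu_0^{-1}\|\Pi\mathbf m_\ep\|_2^2 .
\]
Put $m_\ep=m|\cP|\ep^{3\alpha+\beta_1}$ and expand the square over pairs of particles. The diagonal terms add up to $Nm_\ep^2r^3D_\cP$, where $D_\cP=\|\Pi(\hat{\mathbf z}1_\cP)\|_2^2$. This constant is positive because $\dv(\hat{\mathbf z}1_\cP)\ne0$.

Away from the diagonal, the kernel of $\Pi$ is $O(|x-x'|^{-3})$. By assumption 2, the remaining terms are therefore bounded by
\[
Cm_\ep^2r^6\sum_{i\ne j}|x_i-x_j|^{-3}\le CNm_\ep^2r^3\,\ep^{3\alpha-3}|\log\ep| .
\]
Since $\alpha>1$, they are of lower order, and
\[
-\int\mathbf m_\ep\cdot\mathbf H_\ep=\Big(\frac{m^2|\cP|^2D_\cP}{\mu_0}\int_\Omega\rho+o(1)\Big)\ep^{9\alpha+2\beta_1-3}.
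\]
For $m\ne0$ this tends to zero exactly when $9\alpha+2\beta_1>3$. The proof of Theorem~\ref{t1} is complete.\qed

\begin{remark}\label{ball}
Let $\cP$ be the unit ball. The number $1/g_*$ is the largest eigenvalue of the map $\varphi\mapsto\psi\cdot\nu$, where $\psi\in\dot H$ is harmonic and $-\partial_\nu\psi=\varphi\nu$. If $\varphi$ is a homogeneous harmonic polynomial of degree $l\ge1$, then on $\Gamma$
\[
\varphi\nu=\frac{\nabla\varphi}{2l+1}+\Big(\varphi y-\frac{|y|^2\nabla\varphi}{2l+1}\Big)
\]
is a sum of harmonics of degrees $l-1$ and $l+1$. The exterior Neumann problem divides a harmonic of degree $j$ by $j+1$. So the eigenvalue is $\frac{2l+3}{(2l+1)(l+2)}$ for $l\ge1$, and it is $\frac12$ for $l=0$. The largest is $\frac59$, attained only at $l=1$. Hence
\[
g_*=\frac95,\qquad\mathsf C_g=\frac{12\pi g}{9+5g}\,I,
\]
and every critical mode is charged by \eqref{charge}. The last property persists for spheroids close to the ball. Indeed, after a linear change of variables, their normalized critical modes subconverge to a critical mode of the ball, and the charges converge.

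For these particles and $\alpha=3$, decreasing $g$ produces four different behaviors. Minimizers converge for $g>-g_*$. They grow like $\ep^{-3/4}$ at $g=-g_*$, and like $\ep^{-1}|\log\ep|^{-1/6}$ just below it. They are bounded again for $g\le-g^*$. In this last range the elastic density for balls is, up to a null Lagrangian,
\[
|\curl u|^2+(|\dv u|-|b|\rho)_+^2 .
\]
The particles absorb any splay smaller than $|b|\rho$ by choosing between inward and outward boundary layers.
\end{remark}

\begin{remark}
Theorem~\ref{t1} covers all $\alpha>1$ and all $g$, but two finer questions at $\alpha=3$ are not settled here. We do not know whether every elongated spheroid has a charged critical mode, which is what decides the single value $g=-g_*$. Also, when $-g^*<g<-g_*$ and no ground state is charged, we prove that \eqref{conv} fails but do not determine the size of the minimizers.
\end{remark}

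\end{document}
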